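\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\bs}{\mathbf s}
\newcommand{\bw}{\mathbf w}
\newcommand{\bSigma}{\boldsymbol\Sigma}

\numberwithin{equation}{section}

\title{On the uniform exponential growth of semigroups of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a finitely generated semigroup of $d\times d$ matrices of exponential growth has uniform exponential growth. The field is arbitrary and the matrices may be singular. In positive characteristic, a nonzero entropy is bounded below in terms of $d$ alone. The same holds in characteristic $0$ unless all groups associated to the semigroup are virtually solvable. In that case we bound the entropy below by a Mahler measure, and a bound depending only on $d$ is equivalent to Lehmer's conjecture. Using idempotents, we show that exponential growth is always caused by words of bounded length lying in a single subgroup of the matrix monoid.
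\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

\subsubsection{}
Let $X$ be a finite subset of a monoid, and let $X^{\le n}$ be the set of products of at most $n$ elements of $X$. The \emph{entropy} of $X$ is
\[ h(X)=\lim_{n\to\infty}\tfrac1n\log|X^{\le n}|. \]
A finitely generated semigroup has \emph{exponential growth} if its finite generating sets have positive entropy. It has \emph{uniform exponential growth} if these entropies are bounded away from $0$.

Gromov asked whether the two notions agree for groups. They do not in general \cite{Wilson}. They do for linear groups, by work of Eskin, Mozes and Oh \cite{EMO}, Breuillard and Gelander \cite{BG}, and Osin \cite{Osin}. For linear groups that are not virtually solvable, Breuillard \cite{B:Tits} obtained a bound depending only on the size of the matrices. For the other complex linear groups, such a bound is equivalent to Lehmer's conjecture, by Breuillard \cite{B:solv} and Breuillard and Varj\'u \cite{BV}.

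\subsubsection{}
These results concern invertible matrices. We answer Gromov's question for arbitrary semigroups of matrices, where to our knowledge it was open.

Let $k$ be a field and let $X\subset\Mat_d(k)$ be finite, with $h(X)>0$. We find $c(d)>0$ such that
\[
h(X)\ge c(d)\quad\text{if }\operatorname{char}k>0,\qquad\quad
h(X)\ge \frac{c(d)}{(\log 3D)^{3}}\quad\text{if }\operatorname{char}k=0 .
\]
Here $D$ is the degree of the largest number field contained in the field generated by the entries of $X$. Uniform exponential growth follows. We also show that the dependence on $D$ can be removed for all $d$ if and only if Lehmer's conjecture holds. The constant $c(d)$ is ineffective.

\subsubsection{}
If a semigroup $S$ meets a maximal subgroup of $\Mat_d(k)$, the intersection generates a group, said to be \emph{associated} to $S$ (cf.~\cite{Ok}). Okni\'nski and Salwa \cite{OS} proved that a finitely generated $S$ has no free subsemigroup of rank $2$ exactly when its associated groups are virtually nilpotent. Ced\'o and Okni\'nski \cite{CO} conjectured that $S$ then has subexponential growth, and proved this for $d\le4$. We need that implication for all $d$, so we include a proof.

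These statements give no bound on the lengths of the words involved. Our main step supplies one (Theorem~\ref{thm:short}): if $h(X)>0$, then some words of length at most $N(d)$ lie in a common subgroup and generate a group that is not virtually nilpotent.

\subsubsection{}
There are two obstacles. First, an associated group need not contain any short word. For example, the matrices
$g=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$x=\left(\begin{smallmatrix}0&0\\1&-n\end{smallmatrix}\right)$
satisfy $xg^jx=(j-n)x$, so a new rank first occurs in length $n+2$. We handle this by viewing a long word as a special member of an algebraic family of short words.

Second, virtual nilpotence depends on certain eigenvalues being roots of unity, and this condition is not Zariski closed. We replace it by a difference equation. That device comes from Hrushovski's proof of the Manin--Mumford conjecture \cite{Hr}.

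\subsection{Contents}
In \S\ref{sect:groups} we quote the known results for groups and adapt them to words without inverses.

\medskip

In \S\ref{sect:assoc} we factor each element of a matrix monoid through boundedly many associated groups. It follows that the entropy vanishes when these groups are virtually nilpotent.

\medskip

In \S\ref{sect:short} we prove the theorem on short words. The entropy bounds are deduced in \S\ref{sect:gap}.

\subsection{Conventions}
Entropy is unchanged by field extension, so we take $k$ algebraically closed. We write $V=k^d$, and $\gen X$ for the monoid generated by $X$. If $Y\subset X^{\le N}$, then $h(X)\ge h(Y)/N$. The Mahler measure of an algebraic number $\lambda$ is denoted by $M(\lambda)$.

\subsubsection{Idempotents}
For an idempotent $e\in\Mat_d(k)$, let $\GL(e)\cong\GL(eV)$ be the group of units of $e\Mat_d(k)e$. It consists of the matrices with the same image and kernel as $e$. A matrix $s$ lies in some $\GL(e)$ if and only if $\rk s^2=\rk s$.

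For a monoid $S$, put $S_e=S\cap\GL(e)$. If $S_e\ne\emptyset$, the subgroup $\Gamma_e$ of $\GL(e)$ that it generates is an \emph{associated group} of $S$.

\subsubsection{Algebraic groups}
Closures are Zariski closures, and $G^0$ is the identity component of $G$. We use the following standard facts (cf.~\cite{Borel}). A nonempty closed subsemigroup of an algebraic group is a subgroup. A semisimple element of $G$ that acts trivially on $\Lie G$ centralizes $G^0$. The group $G^0$ is nilpotent if and only if its maximal tori are central.

\section{Recollections on growth in linear groups}\label{sect:groups}

\subsection{Quoted results}

\begin{thm}[{\cite[Theorem 1.1]{B:Tits}}]\label{thm:B}
For each $d$ there is $N_0$ with the following property. Let $F$ be a finite symmetric subset of $\GL_d$ over any field, with $1\in F$. If the group generated by $F$ is not virtually solvable, then two elements of $F^{\le N_0}$ freely generate a free group.
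\end{thm}

\begin{thm}[\cite{BV}]\label{thm:BV}
There is an absolute constant $c_0>0$ such that for every nonzero algebraic number $\lambda$,
\[ c_0\min(\log2,\log M(\lambda))\le
\lim_{n\to\infty}\frac1n\log\Big|\Big\{\sum_{j<n}\pm\lambda^j\Big\}\Big|\le\log M(\lambda). \]
\end{thm}

The middle term is the entropy of the pair of affine maps $t\mapsto\lambda t\pm1$.

\subsubsection{}\label{sect:law}
Suppose $\operatorname{char}k=0$ and $r\le d$. By theorems of Jordan and Mal'cev (cf.~\cite[Ch.~3, 10]{We}), a virtually solvable subgroup of $\GL_r(k)$ has a triangularizable normal subgroup of index bounded in terms of $d$. Every other subgroup contains a free group of rank $2$ \cite{Tits}. Hence there is a nontrivial group word $w_d(x,y)$ such that a subgroup of $\GL_r(k)$ is virtually solvable if and only if it satisfies the law $w_d=1$.

\subsection{Words without inverses}
The arguments in this subsection are adapted from \cite{B:solv, B:Tits, BV}.

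\begin{lem}\label{lem:schreier}
Let $Y$ generate a group $\Gamma$, and let $\Gamma_1$ be a normal subgroup of index $n$. Then $Y^{\le2n}\cap\Gamma_1$ generates the group $\Gamma_1$.
\end{lem}
\begin{proof}
Each coset $c$ has a representative $t_c\in Y^{\le n-1}$, with $t_1=1$. A Schreier generator $t_cyt_{cy}^{-1}$ equals $(t_cyt_{(cy)^{-1}})(t_{cy}t_{(cy)^{-1}})^{-1}$.
\end{proof}

\begin{prop}\label{prop:groups}
For each $d$ there is $c_1>0$ with the following property. Let $r\le d$, and let $Y\subset\GL_r(k)$ be a finite set generating a group $\Gamma$ that is not virtually nilpotent. Suppose $h(Y)<c_1$. Then $\operatorname{char}k=0$, the group $\Gamma$ is virtually solvable, and $h(Y)\ge c_1\log M(\lambda)$. Here $\lambda$ is an algebraic number, not a root of unity, that is a quotient of two eigenvalues of an element of $\gen Y$.
\end{prop}
\begin{proof}
Suppose first that $\Gamma$ is not virtually solvable, and let $\eta>\exp(h(Y))-1$. For a suitable $n$, the set $B=Y^{\le n}$ satisfies $|yB\setminus B|\le\eta|B|$ for all $y\in Y$. The same then holds for $y\in Y^{-1}$. The free generators $a,b$ given by Theorem~\ref{thm:B} therefore each move at most $N_0\eta|B|$ points out of $B$. The graph on $B$ with edges $\{g,ag\}$ and $\{g,bg\}$ is a forest, so $2(1-N_0\eta)<1$. Thus $\exp(h(Y))\ge1+1/(2N_0)$.

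Now let $\Gamma$ be virtually solvable, with closure $G$. Then $G^0$ is solvable and not nilpotent. We choose a normal subgroup $\Gamma_1$ of index bounded in terms of $d$. In characteristic $0$ we take it to be triangularizable. In positive characteristic we take the subgroup fixing each of the diagonal characters of $G^0$. In both cases the closure of $\Gamma_1$ contains $G^0$, and $G^0$ acts by a character on every $\Gamma_1$-composition factor of $k^r$. By Lemma~\ref{lem:schreier}, we may assume $\Gamma=\Gamma_1$.

Let $R$ be the matrix algebra spanned by $\Gamma$. If there were no extensions between simple $R$-modules with different characters of $G^0$, then $k^r$ would be a direct sum of submodules having one character each. This would make $G^0$ nilpotent. So there is a nonsplit extension $0\to A\to E\to A'\to0$ of simple $R$-modules with different characters.

The group $\Gamma$ acts without a fixed point on the affine space of linear sections $A'\to E$. Let $L$ be the linear part of this action, on $W=\operatorname{Hom}(A',A)$. The group $G^0$ acts on $W$ by a nontrivial character. Hence $L(\Gamma)$ is finite modulo scalars, and $\det L(g)$ has infinite order for some $g\in Y$.

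Suppose $\operatorname{char}k=0$. Then $W$ is a line. The element $g$ has a unique fixed point, and some $y\in Y$ moves it. For $j=1$ or $j=2$, the number $\lambda=L(yg^j)$ is not a root of unity. The affine maps $yg^j$ and $g^jy$ are distinct and both have multiplier $\lambda$. So they are simultaneously conjugate to $t\mapsto\lambda t\pm1$. If $\lambda$ is transcendental, their entropy is $\log2$. Otherwise Theorem~\ref{thm:BV} applies.

Suppose $\operatorname{char}k>0$. Then $\det L(g)$ is transcendental, so $|\det L(g)|\ne1$ for some non-archimedean absolute value on $k$. Put $\rho(\gamma)=|\det L(\gamma)|^{1/\dim W}$. Starting from any ultrametric norm $\|\cdot\|_0$ on $W$, define
\[ \|w\|=\max_{\gamma\in\Gamma}\|L(\gamma)w\|_0/\rho(\gamma). \]
For this norm, each $\gamma$ acts as a similarity of ratio $\rho(\gamma)$.

Choose $g\in Y$ anew with $|\log\rho(g)|$ maximal, and choose $y\in Y$ moving its unique fixed point. Then $g$ and $yg^2$, or else their inverses, are strict contractions with distinct fixed points. They map the smallest closed ball containing these two points to disjoint subsets of itself. Hence $h(\{g,yg^2\})=\log2$.
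\end{proof}

\section{The groups associated to a monoid}\label{sect:assoc}
Let $X\subset\Mat_d(k)$ be finite and let $S=\gen X$. The factorization below is a form of Okni\'nski's structure theory \cite{Ok}. The graph and the bounds in Lemma~\ref{lem:graph} follow Hrushovski, Ouaknine, Pouly and Worrell \cite{HOPW}.

\subsection{Elements of a given rank}

\subsubsection{Atoms}
Fix $1\le r\le d$ and put $m=\binom dr$. An \emph{atom} is an element $sx$ of rank $r$, where $x\in X$ and where $s\in S$ either is $1$ or has rank greater than $r$. Let $A$ be the set of atoms.

For $s\in A$, write the rank one operator $\Lambda^rs$ as $v_s\otimes\xi_s$. Draw an edge $s\to t$ if $\xi_s(v_t)\ne0$. A product $s_1\cdots s_n$ of atoms has rank $r$ if and only if $s_1\to\dots\to s_n$ is a path. By a \emph{component} we mean a strongly connected component. It is \emph{cyclic} if it contains an edge.

\begin{lem}\label{lem:graph}
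(i) There are at most $m$ cyclic components.

(ii) A path meets at most $2m+1$ components.

(iii) If there is a path of positive length from $s$ to $t$, then there is one of positive length at most $m$.
\end{lem}
\begin{proof}
Suppose that edges $s_j\to t_j$ give a triangular matrix $(\xi_{s_j}(v_{t_l}))$. The matrix is invertible, so there are at most $m$ such edges. For (i), take one edge from each cyclic component, in an order compatible with reachability. For (ii), take every second edge among those at which the path changes component. For (iii), take the edges of a shortest path.
\end{proof}

\subsubsection{The idempotent of a component}
Let $C$ be a cyclic component. Let $z$ be the product along a cycle in $C$ of length at most $m$. Then $\rk z^2=r$, so $z\in S_e$ for an idempotent $e$.

For each $s\in C$, choose $p_s\in zA^{\le m}$ and $q_s\in A^{\le m}z$ such that $g_s=p_ssq_s$ has rank $r$. Then $g_s\in S_e$. The operator $sq_sg_s^{-1}p_s$ is the identity on $\im(sq_s)=\im s$, so $s=sq_sg_s^{-1}p_ss$. For an edge $s\to t$ in $C$ we have $p_sstq_t\in S_e$, and we put $\gamma(s,t)=(p_sstq_t)g_t^{-1}$. Along a path in $C$ we obtain
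\begin{equation}\label{eqn:run}
s_1\cdots s_n=s_1q_{s_1}\cdot g_{s_1}^{-1}\gamma(s_1,s_2)\cdots\gamma(s_{n-1},s_n)\cdot p_{s_n}s_n .
\end{equation}

\begin{prop}\label{prop:factor}
Let $X_r=X\cup\{s\in S\mid\rk s>r\}$. There is $n_0$, depending only on $d$, such that each element of $S$ of rank $r$ is a product of at most $n_0$ factors of the following two kinds:

(a) elements of $X_r$;

(b) elements of a group generated by a nonempty set $X_r^{\le n_0}\cap\GL(e)$.
\end{prop}
\begin{proof}
Take a word of rank $r$ and repeatedly remove its shortest nonempty prefix of rank $r$. This gives a path of atoms, followed by a word that is empty or has rank greater than $r$. Split the path into at most $2m+1$ runs, one for each component it meets. A run in a noncyclic component is a single atom. To the other runs, apply \eqref{eqn:run}.
\end{proof}

\subsection{Virtually nilpotent associated groups}
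Call a set with positive integer weights \emph{subexponential} if it has $\exp(o(n))$ elements of weight at most $n$.

\begin{lem}\label{lem:nilp}
Let $E$ be a subexponential set with a map to a virtually nilpotent group $\Gamma$. Then the words in $E$ of total weight at most $n$ take $\exp(o(n))$ values in $\Gamma$.
\end{lem}
\begin{proof}
We use induction on the class of a nilpotent normal subgroup of finite index, the case of finite $\Gamma$ being trivial. Let $Z$ be the center of this subgroup, so that the lemma holds for $\Gamma/Z$. Fix $\epsilon>0$. Take $L$ so large that for $l\ge L$ there are at most $\exp(\epsilon l)$ letters of weight at most $l$, and at most $\exp(\epsilon l)$ values in $\Gamma/Z$ of words of weight at most $l$.

Cut a word of weight at most $n$ into at most $3n/L+1$ blocks. Each block is either \emph{heavy}, meaning a single letter of weight at least $L$, or \emph{light}, meaning a word of weight less than $2L$. Record the weights and types of the blocks, the heavy letters, and the images of the light blocks in $\Gamma/Z$. If $L$ is large enough, the number of records is $O(\exp(8\epsilon n))$.

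A light block differs from a fixed representative of its image by an element of a fixed finite set $F\subset Z$. Elements of $Z$ have finite conjugacy classes, so we may take $F$ to be conjugation invariant. The record then determines the value of the word up to a product of at most $n$ elements of $F$. Since $Z$ is abelian, there are at most $(n+1)^{|F|}$ such products.
\end{proof}

\begin{prop}\label{prop:subexp}
If all groups associated to $S$ are virtually nilpotent, then $h(X)=0$.
\end{prop}
\begin{proof}
We show by descending induction on $r$ that $X^{\le n}$ has $\exp(o(n))$ elements of rank $r$. Give an atom the weight $l+1$, where $l$ is minimal such that it has a presentation $sx$ as above with $s\in X^{\le l}$. Give an edge the sum of the weights of its ends. By induction, the atoms and the edges are subexponential sets.

Cut a word of length at most $n$ as in Proposition~\ref{prop:factor}. By \eqref{eqn:run}, the value of a run in a cyclic component is determined by its end atoms and by the product of the $\gamma(s_j,s_{j+1})$. The edges here have total weight at most $2n$. By Lemmas~\ref{lem:nilp} and \ref{lem:graph}(i), a run has $\exp(o(n))$ possible values. So does the remainder of the word, and the number of runs is bounded.
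\end{proof}

\section{Relation to short words}\label{sect:short}

\subsection{Statement and setting}

\begin{thm}\label{thm:short}
For each $d$ there is $N$ such that the following hold for every field $k$ and every finite $X\subset\Mat_d(k)$.

(i) If $h(X)>0$, then for some idempotent $e$ the set $X^{\le N}\cap\GL(e)$ generates a group that is not virtually nilpotent.

(ii) If $\operatorname{char}k=0$ and some group associated to $\gen X$ is not virtually solvable, then for some $e$ the set $X^{\le N}\cap\GL(e)$ generates a group that is not virtually solvable.
\end{thm}

\subsubsection{Ultraproducts}\label{sect:ultra}
We argue by contradiction, as in the ultraproduct form \cite{BGT} of the escape lemma of \cite{EMO}. Suppose that one of the two parts fails. For each $i\ge1$, choose a counterexample $X(i)\subset\Mat_d(k_i)$ to that part with $N=i$. Passing to a subsequence, we may assume that the $k_i$ all have characteristic $0$ or all have positive characteristic.

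Fix a nonprincipal ultrafilter and write $\prod$ for the ultraproduct. Sets, maps and groups obtained as ultraproducts are called \emph{internal}. For the rest of this section put
\[ K=\prod k_i,\qquad V=K^d,\qquad X=\prod X(i),\qquad S^*=\prod\gen{X(i)}. \]
The monoid $\gen X\subset S^*$ consists of the words of bounded length. Let $\mu\subset K^\times$ be the ultraproduct of the groups of roots of unity of the $k_i$.

By \L o\'s's theorem, a closed matrix monoid or algebraic group over $K$ is an ultraproduct of such objects over the $k_i$. So if it contains an internal set, it contains the internal monoid, respectively the internal group, that this set generates.

\subsection{Compression of a family}\label{sect:compress}
Let $S\subset\Mat_d(K)$ be a monoid and let $Y$ be an irreducible affine variety over $K$. Let $\mathbf a_1,\dots,\mathbf a_n\in\Mat_d(K[Y])$ take values in $S$ on a dense subset $H\subset Y$. Suppose that their values at a point $y^*$ lie in one group $\GL(f)$, and let $\Gamma$ be the group these values generate. We compare $\Gamma$ with an associated group of $S$.

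\subsubsection{}
Let $\bSigma=\gen{\mathbf a_1,\dots,\mathbf a_n}$. Choose a nonempty product $\bs\in\bSigma$ whose rank $\rho$ over $K(Y)$ is minimal. Every $\bw\in\bs\bSigma\bs$ maps $\im\bs$ bijectively to itself.

Choose a point of $H$ at which $\bs^2$ has rank $\rho$, and let $s_0$ be the value of $\bs$ there. Then $s_0\in S_e$ for an idempotent $e$, and $s_0\bs s_0$ has rank $\rho$. Hence $\iota=\bs s_0$ is an isomorphism from $eV\otimes K(Y)$ onto $\im\bs$. Define a homomorphism on $\bs\bSigma\bs$ by
\[ \pi(\bw)=\iota^{-1}\bw\iota=(s_0\bs s_0)^{-1}(s_0\bw\bs s_0). \]
Let $G$ be the closure of $S_e$ in $\GL(e)$.

\begin{lem}\label{lem:compress}
(i) At all points of $H$ in some dense open subset of $Y$, the value of $\pi(\bw)$ lies in $\Gamma_e$. In particular $\pi(\bw)\in G(K(Y))$.

(ii) Let $G_1$ be a closed normal subgroup of finite index in $G$, and put $\bSigma_0=\pi^{-1}(G_1(K(Y)))$. Then $\bSigma_0(y^*)$ generates a subgroup of finite index in $\Gamma$.
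\end{lem}
\begin{proof}
At a point of $H$ where $s_0\bs s_0$ and $s_0\bw\bs s_0$ have rank $\rho$, both lie in $S_e$. This gives (i).

Put $s=\bs(y^*)$. The set $(\bs\bSigma\bs)(y^*)$ generates $\Gamma$, because $sxs^{-1}=(sxs)s^{-2}$. The pairs $(\bw(y^*),\pi(\bw)G_1)$ therefore generate a subgroup $\Gamma'\subset\Gamma\times G/G_1$ that surjects onto $\Gamma$. To get (ii), apply Lemma~\ref{lem:schreier} to the kernel of $\Gamma'\to G/G_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}(ii)]
Put $S=\gen X$. By hypothesis, all pairs in each $S_e$ satisfy the law $w_d$ of \S\ref{sect:law}. Hence the closure of each $S_e$ has solvable identity component.

Each $\gen{X(i)}$ has an associated group that violates $w_d$. By density, the law is violated by two elements of that group lying in $\gen{X(i)}$. So some pair $a_1,a_2\in S^*_f$ violates $w_d$.

By \S\ref{sect:ultra}, $S^*\subset\overline S$. Let $Y$ be an irreducible component of $\overline S\times\overline S$ containing $y^*=(a_1,a_2)$, and let $\mathbf a_1,\mathbf a_2$ be the two projections. Apply Lemma~\ref{lem:compress} with $G_1=G^0$. Let $I$ be the ideal generated by the additive commutators in the algebra spanned by $\bSigma_0$. By the Lie--Kolchin theorem, $I^d\bs=0$.

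Evaluating at $y^*$, we see that $\bSigma_0(y^*)$ spans a subalgebra of $\operatorname{End}(fV)$ that is commutative modulo a nilpotent ideal. So $\bSigma_0(y^*)$ generates a solvable group. Then $a_1,a_2$ generate a virtually solvable group, a contradiction.
\end{proof}

\subsection{Specialization of roots of unity}

\subsubsection{}
Let $\sigma$ be an internal automorphism of $K$, acting on matrix entries. For a point $y$, put $\tilde y=(y,\sigma y,\sigma^2y)$. Let $\mathbf H$ be a linear algebraic group over $K$ and $H$ a dense subsemigroup. The closure of $\{\tilde y\mid y\in H\}$ is an algebraic group
\[ \tilde{\mathbf H}\subset\mathbf H\times\sigma\mathbf H\times\sigma^2\mathbf H, \]
and it surjects onto each factor.

Call $y^*\in\mathbf H$ \emph{adherent} to $H$ if $\tilde y^*\in\tilde{\mathbf H}$ for every internal $\sigma$. Elements of the group generated by $H$ are adherent. By \S\ref{sect:ultra}, so are elements of the internal group generated by an internal subset of $H$. Adherence is compatible with finite direct products.

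\begin{lem}\label{lem:torsion}
Let $y^*$ be adherent to $H$, and let $Y$ be the component of $\mathbf H$ containing it. Let $P\in K[Y][T]$ be monic. Suppose there is a dense open $U\subset Y$ such that, for all $y\in H\cap U$, the roots of $P_y$ are nonzero and lie in one coset of $\mu$. Then the nonzero roots of $P_{y^*}$ lie in one coset of $\mu$.
\end{lem}
\begin{proof}
Given $\sigma$, let $\tilde Y$ be the component of $\tilde{\mathbf H}$ containing $\tilde y^*$. It surjects onto $Y$, $\sigma Y$ and $\sigma^2Y$. The points $\tilde y\in\tilde Y$ with $y\in H\cap U$ are dense in $\tilde Y$. Write $P=T^n+c_1T^{n-1}+\dots+c_n$.

\smallskip
\emph{The $k_i$ have positive characteristic.} Then $K_0=\mu\cup\{0\}$ is an algebraically closed subfield. It is the fixed field of the group of internal automorphisms of $K$ over $K_0$. Let $\sigma$ belong to this group.

For $y\in H\cap U$ there is $t$ with $c_j(y)\in t^jK_0$ for all $j$. Hence
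\[ c_j(y)^l\,\sigma(c_l(y))^j=\sigma(c_j(y))^l\,c_l(y)^j\qquad\text{for all }j,l. \]
These are regular identities on $\tilde Y$, so they hold at $y^*$. If $P_{y^*}$ has a nonzero root, choose $l$ and $t$ with $t^l=c_l(y^*)\ne0$. Each $(c_j(y^*)/t^j)^l$ is fixed by all such $\sigma$. Thus $c_j(y^*)\in t^jK_0$, and the roots of $P_{y^*}$ lie in $tK_0$.

\smallskip
\emph{The $k_i$ have characteristic $0$.} Choose an automorphism $\sigma_i$ of $k_i$ that fixes a transcendence basis, squares the roots of unity of odd order, and raises those of $2$-power order to the power $-3$. All orbits of $\sigma_i$ are finite. For $\sigma=(\sigma_i)$ we have
\begin{equation}\label{eqn:difference}
\zeta^6=\sigma(\zeta)\,\sigma^2(\zeta)\qquad(\zeta\in\mu).
\end{equation}
Let $\lambda_1,\dots,\lambda_n$ be the roots of $P$, and put $R=\prod_{j,l}(T-\lambda_j/\lambda_l)\in K(Y)[T]$. For three monic polynomials of degree $n^2$, with roots $\alpha$, $\alpha'$, $\alpha''$ respectively, consider the condition
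\begin{equation}\label{eqn:divides}
\prod_\alpha(T-\alpha^6)\quad\text{divides}\quad\prod_{\alpha',\alpha''}(T-\alpha'\alpha'').
\end{equation}
It is a closed condition on the coefficients. By \eqref{eqn:difference} and density, it holds for the pullbacks of $R$, $\sigma R$, $\sigma^2R$ to $K(\tilde Y)$.

Let $v\ge0$ be the largest order of a pole of a root of $R$ along a prime divisor of $Y$, where the valuations are extended to an algebraic closure. The same number is obtained from $\sigma R$ on $\sigma Y$ and from $\sigma^2R$ on $\sigma^2Y$. It is also obtained from each of the three pullbacks to $\tilde Y$, because surjective homomorphisms of algebraic groups are smooth in characteristic $0$. Now \eqref{eqn:divides} gives $6v\le2v$, so $v=0$. Since $Y$ is normal, $R\in K[Y][T]$. Hence \eqref{eqn:divides} holds at $\tilde y^*$.

For almost all $i$, the $i$th coordinate of $R_{y^*}$ has constant term $\pm1$. Let $E\subset k_i^\times$ be the union of the $\sigma_i$-orbits of its roots. The set $E$ is finite, and $\alpha^6\in E\cdot E$ for all $\alpha\in E$. Choose a norm on the span of $E$ in $k_i^\times\otimes\mathbb Q$. An element of $E$ of maximal norm $b$ gives $6b\le2b$. So $E$ consists of roots of unity, and the roots of $R_{y^*}$ lie in $\mu$.

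Finally, extend evaluation at $y^*$ to the integral extension $K[Y][\lambda_1,\dots,\lambda_n]$. The identities $\lambda_l^{n^2}R(\lambda_j/\lambda_l)=0$ show that each quotient of nonzero roots of $P_{y^*}$ is a root of $R_{y^*}$.
\end{proof}

\subsection{Tame semigroups}

\subsubsection{}
Let $F_i$ be the field generated by the entries of $X(i)$. It is finitely generated, so only finitely many roots of unity have degree at most $d^2$ over it. Let $m_i$ be a positive multiple of $i!$ and of all their orders.

The semigroups in the rest of this section have entries in $\prod F_i$. For such a matrix $a=(a_i)\in\GL(e)$, let $\theta(a)$ be the ultraproduct of the semisimple parts of the $a_i^{m_i}$. For a coset $c\in K^\times/\mu$, let $W_c(a)\subset eV$ be the sum of the generalized eigenspaces of $a$ with eigenvalues in $c$. The nonzero $W_c(a)$ are exactly the eigenspaces of $\theta(a)$. By \S\ref{sect:ultra}, if $a$ lies in an algebraic group $G$, then $\theta(a)\in G^0$.

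\begin{lem}\label{lem:tame}
Let $\Sigma\subset\GL(e)$ be a nonempty semigroup with closure $G$. The following are equivalent:

(i) For all $a\in\Sigma$, the eigenvalues of $\Ad a$ on $\Lie G$ lie in $\mu$.

(ii) For all $a\in\Sigma$, the element $\theta(a)$ centralizes $G^0$.

(iii) For all $a\in\Sigma$, the set $\{b\theta(a)b^{-1}\mid b\in\Sigma\}$ has at most $d!$ elements.

\noindent If they hold, there is a decomposition $eV=\bigoplus V_j$, with summands permuted by $G$, such that the eigenvalues on $V_j$ of any $a\in\Sigma$ preserving $V_j$ lie in one coset of $\mu$.
\end{lem}
\begin{proof}
Condition (i) says that $\theta(a)$ acts trivially on $\Lie G$, so it is equivalent to (ii). Under (iii), the $G$-conjugacy class of $\theta(a)$ is finite by density, which gives (ii).

Assume (ii). The semisimple elements of the center of $G^0$ form a diagonalizable normal subgroup $Z$ of $G$, which contains every $\theta(a)$. At most $d!$ diagonal matrices have a given characteristic polynomial, so (iii) holds. Take the $V_j$ to be the weight spaces of $Z$.
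\end{proof}

\subsubsection{}
Call $\Sigma$ \emph{tame} if it satisfies these conditions. By (iii), tameness passes to subsemigroups and can be checked on finitely generated ones. Call a submonoid $S\subset S^*$ \emph{tame} if every nonempty $S_e$ is tame.

\begin{lem}\label{lem:index}
If a tame semigroup $\Sigma$ generates a subgroup of finite index in a group $\Gamma\subset\GL(e)$, then $\Gamma$ is tame.
\end{lem}
\begin{proof}
The closures of $\Sigma$ and $\Gamma$ have the same Lie algebra. Apply Lemma~\ref{lem:torsion} with $H=\Sigma$ and $P_y=(T-1)\det(T-\Ad y)$. This gives condition (i) for the group generated by $\Sigma$. Every element of $\Gamma$ has a positive power in that group.
\end{proof}

\begin{lem}\label{lem:base}
If the $X(i)$ are counterexamples to Theorem~\ref{thm:short}(i), then $\gen X$ is tame.
\end{lem}
\begin{proof}
Take finitely many elements $a,b,b',\dots$ of $\gen X_e$. For almost all $i$, their $i$th coordinates generate a virtually nilpotent group. The closure of this group has a unique maximal torus $T_i$, which contains a positive power of $\theta(a)_i$. By the choice of $m_i$, this power has the same eigenspaces as $\theta(a)_i$. So all conjugates of $\theta(a)_i$ under the group are scalar on the weight spaces of $T_i$. There are therefore at most $d!$ of them, which proves condition (iii).
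\end{proof}

\begin{prop}\label{prop:step}
If $\gen X$ is tame, then $S^*$ is tame.
\end{prop}
\begin{proof}
Let $S^{(r)}$ be the monoid generated by the internal set $X\cup\{s\in S^*\mid\rk s>r\}$. Then $S^{(d)}=\gen X$ and $S^{(0)}=S^*$. Assume that $S=S^{(r)}$ is tame, with $r\ge1$. Given $a_1,\dots,a_n\in S^{(r-1)}_f$, it suffices to show that they generate a tame group $\Gamma$.

By Proposition~\ref{prop:factor} and \L o\'s's theorem, each $a_l$ is a finite product of factors of two kinds. A factor either lies in $S$, or lies in the internal group generated by an internal subset of some $S_{e'}$. Replace each factor of the second kind by a separate variable, ranging over the closure of $S_{e'}$ in $\GL(e')$.

Let $\mathbf H$ be the product of these closures and $H$ the product of the corresponding $S_{e'}$. We obtain morphisms $\mathbf a_l:\mathbf H\to\Mat_d$ with $\mathbf a_l(H)\subset S$. We also obtain a point $y^*$, adherent to $H$, with $\mathbf a_l(y^*)=a_l$. Let $Y$ be the component of $\mathbf H$ containing $y^*$, and use the notation of \S\ref{sect:compress}.

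The group $\Gamma_e$ is tame by Lemma~\ref{lem:index}. Let $eV=\bigoplus V_j$ be its decomposition from Lemma~\ref{lem:tame}. Take $G_1$ to be the subgroup of $G$ preserving every $V_j$.

Let $\bw,\mathbf x\in\bSigma_0$, and let $P_j\in K(Y)[T]$ be the characteristic polynomial of $\pi(\bw)$ on $V_j$. It divides the characteristic polynomial of $\bw$. Since $Y$ is normal, $P_j\in K[Y][T]$. By Lemmas~\ref{lem:compress}(i) and \ref{lem:torsion}, the nonzero roots of $P_{j,y^*}$ lie in one coset of $\mu$.

Both $\bw$ and $\mathbf x$ preserve each summand of $\im\bs=\bigoplus\iota(V_j\otimes K(Y))$. So for any set $J$ of indices,
\begin{equation}\label{eqn:identity}
\Big(\prod_{j\in J}P_j(\bw)\Big)\,\mathbf x\,\Big(\prod_{j\notin J}P_j(\bw)\Big)\,\bs=0 .
\end{equation}
This identity has coefficients in $K[Y]$, so we may evaluate it at $y^*$. There $\bw,\mathbf x,\bs$ become elements $w,x,s$ of $\GL(f)$.

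Fix a coset $c$, and let $J$ be the set of $j$ such that $P_{j,y^*}$ has a root in $c$. At $y^*$, the second product in \eqref{eqn:identity} is invertible on $W_c(w)$, and the first is invertible on $W_{c'}(w)$ for all $c'\ne c$. Since $sV=fV$, it follows that $xW_c(w)\subset W_c(w)$.

Thus $x$ commutes with $\theta(w)$ for all $w,x\in\bSigma_0(y^*)$, so this semigroup is tame. By Lemmas~\ref{lem:compress}(ii) and \ref{lem:index}, $\Gamma$ is tame.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}(i)]
We have $h(X(i))>0$. By Proposition~\ref{prop:subexp}, there is $e_i$ such that $\Sigma_i=\gen{X(i)}_{e_i}$ generates a group that is not virtually nilpotent. Let $G_i$ be the closure of that group.

By Lemma~\ref{lem:base} and Proposition~\ref{prop:step}, $\prod\Sigma_i$ is tame. Apply \L o\'s's theorem to condition (iii) of Lemma~\ref{lem:tame}. For almost all $i$ and every $a\in\Sigma_i$, the semisimple part of $a^{m_i}$ has finitely many conjugates under $\Sigma_i$. It therefore centralizes $G_i^0$.

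So $(\Ad a)^{m_i}$ is unipotent for all $a\in\Sigma_i$, and hence for all $a\in G_i$. Every torus of $G_i$ then acts trivially on $\Lie G_i$. Thus $G_i^0$ is nilpotent, a contradiction.
\end{proof}

\section{Relation to Lehmer's conjecture}\label{sect:gap}

\subsection{The entropy gap}

\begin{thm}\label{thm:main}
For each $d$ there is $c>0$ with the following property. Let $k$ be any field, and let $X\subset\Mat_d(k)$ be a finite set with $0<h(X)<c$. Then $\operatorname{char}k=0$, all groups associated to $\gen X$ are virtually solvable, and
\[ h(X)\ge c\log M(\lambda). \]
Here $\lambda$ is an algebraic number, not a root of unity, that is a quotient of two nonzero eigenvalues of an element of $\gen X$.
\end{thm}
\begin{proof}
Take $c=c_1/N$. Apply Proposition~\ref{prop:groups} to the sets $X^{\le N}\cap\GL(e)$ given by the two parts of Theorem~\ref{thm:short}.
\end{proof}

\begin{cor}
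For each $d$ there is $c'>0$ with the following property. Let $F$ be a finitely generated field. Put $D=1$ if $\operatorname{char}F>0$, and $D=[F\cap\overline{\mathbb Q}:\mathbb Q]$ otherwise. Then every finite $X\subset\Mat_d(F)$ satisfies
\[ h(X)=0\qquad\text{or}\qquad h(X)\ge c'(\log3D)^{-3}. \]
In particular, a finitely generated semigroup of matrices of exponential growth has uniform exponential growth.
\end{cor}
\begin{proof}
The number $\lambda$ in Theorem~\ref{thm:main} has degree at most $d^2$ over $F$. Its minimal polynomial over $F$ has algebraic coefficients, so its degree over $\mathbb Q$ is at most $d^2D$. By Dobrowolski's theorem \cite{Do}, a nonzero algebraic number of degree $n$ that is not a root of unity satisfies $\log M(\lambda)\gg(\log3n)^{-3}$, with an absolute constant. This gives the bound. All generating sets of a given finitely generated semigroup have entries in the same field $F$, which gives the last assertion.
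\end{proof}

\subsubsection{}
Lehmer's conjecture states that $M(\lambda)$ is bounded away from $1$ when $\lambda$ ranges over the nonzero algebraic numbers that are not roots of unity.

\begin{cor}
Lehmer's conjecture holds if and only if, for each $d$, the nonzero entropies of finite sets of $d\times d$ matrices over all fields are bounded away from $0$.
\end{cor}
\begin{proof}
Lehmer's conjecture gives the bound by Theorem~\ref{thm:main}. The converse is due to Breuillard \cite{B:solv}. It follows from Theorem~\ref{thm:BV} applied to the maps $t\mapsto\lambda t\pm1$, viewed as $2\times2$ matrices.
\end{proof}

\end{document}
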